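\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\lm}{\longrightarrow}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\bara}{\bar{A}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\sext}{\mathcal{E}\mathit{xt}}
\newcommand{\sspec}{\mathcal{S}\mathit{pec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\nr}{nr}

\begin{document}

\begin{center}
\LARGE \textbf{Rational curves on ruled orders via normalisation}
\end{center}
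\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of D.~Chan and K.~Chan which identifies the Hilbert scheme of rational curves, and the non-commutative Mori contraction, of a ruled order with minimal second Chern class. A single argument covers all fibres of the ruling. It also removes their hypothesis on the ramified fibres.
\end{abstract}

All schemes below are defined over a field $k$ which is algebraically closed and has characteristic zero.

\section{Introduction} \label{sintro}

Ruled orders are among the end products of Chan and Ingalls' minimal model program for orders on surfaces [CI]. Such an order $A$ lives on a ruled surface $f:Z \lm C$. It is a terminal order in a division ring, and it ramifies along a bisection and finitely many fibres. One expects $A$ to be swept out by a one-parameter family of rational curves, just as $Z$ is. The work of Chan and Nyman [CN] makes this precise. A rational curve is a certain kind of quotient module of $A$, and under suitable conditions its universal deformation defines a non-commutative Mori contraction onto a component of the Hilbert scheme $\Hilb A$. The definitions are recalled in \S\ref{ssetup}.

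The family was found by D.~Chan and K.~Chan [CC]. The algebra $f_*A$ is commutative, so it defines a finite cover $C' := \sspec_C f_*A$ of $C$. The multiplication map
$$ \Psi: A \otimes_Z f^*f_*A \lm A $$
is then a family of quotients of the left module $A$, parametrised by $C'$. Our aim is to prove the following.

\begin{thm} \label{tmain}
Let $A$ be a ruled order whose second Chern class is minimal in its Morita equivalence class.
\begin{enumerate}
\item The curve $C'$ is smooth and projective.
\item The family $\Psi$ is flat, and its members are 1-critical $K$-non-effective rational curves with self-intersection zero. It identifies $C'$ with a connected component of $\Hilb A$, so $\Psi$ is the universal rational curve.
\item The non-commutative Mori contraction contracting these curves is induced by the morphism of algebras $f_*A \lm A$. That is, its pull-back functor is $L \mapsto A \otimes_{f^*f_*A} f^*L$ and its push-forward functor is $f_*$.
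\end{enumerate}
\end{thm}

This is the main result of [CC] (theorem~1.4 there), where it is proved under the extra hypothesis that every ramified fibre has ramification index equal to the degree of $A$. The authors expected that hypothesis to be unnecessary, and we do not use it.

The proof in [CC] treats four types of fibre separately: those transverse to the bisection, tangent to it, through one of its nodes, or ramified. For the first three, minimality of $c_2$ is turned into numerical inequalities by Morita transforms along the fibre. The tangent and nodal cases also need hereditary over-orders, a classification of modules over the complete local rings, and computations of Ext groups. Smoothness of $C'$ comes last, as a consequence of smoothness of the Hilbert scheme.

It is remarked in [CC, \S2] that flatness of $\Psi$ would be easy if $C'$ were known to be smooth in advance. We show that smoothness in fact gives the key vanishing as well, with no condition on $c_2$.

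\begin{thm} \label{tintrofibre}
Let $A$ be a ruled order for which $C'$ is smooth. Then $H^1(A|_F) = 0$ for every closed fibre $F$ of $f$, so $R^1f_*A = 0$.
\end{thm}

To force smoothness, we take the integral closure $S$ of $f_*A$ and choose any maximal order $B$ in the same division ring which contains $S$. Theorem~\ref{tintrofibre} applies to $B$, and Riemann--Roch then gives
$$ c_2(A) - c_2(B) = \length (S/f_*A) + \length (R^1f_*A). $$
If $c_2(A)$ is minimal, this forces $f_*A = S$. Thus minimality is used once, against a single competitor, and the structure of $A$ at closed points is never examined.

Several ingredients come from earlier work. The description of the generic fibre is from [CC, propositions~2.3 and 3.1], where the cohomology computation is attributed to Artin and de Jong [AdJ]. The idea of comparing Euler characteristics of Morita equivalent orders is also from these sources. Filtrations of $A|_F$ by modules of minimal rank appear in [CC, \S7], but there the factors must first be shown to be rational. We need only their Euler characteristic. The vanishing then follows by the familiar combination of stability and Serre duality; see [HR, \S3] for another use of it with orders. No result of [CC] or [CN] is assumed.

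Section~\ref{ssetup} collects definitions and standard facts about maximal orders, and section~\ref{sgeneric} reviews the generic fibre. Theorem~\ref{tintrofibre} is proved in section~\ref{sfibres}, and the formula for $c_2$ in section~\ref{sminimal}. We identify the Hilbert scheme and finish the proof of theorem~\ref{tmain} in section~\ref{smori}.

\section{Background and Setup} \label{ssetup}

Let $Z$ be a smooth projective surface and $Q$ a central division algebra of dimension $e^2$ over $k(Z)$. An {\em order} in $Q$ is a coherent $\calo_Z$-subalgebra of the constant sheaf $Q$ with generic stalk $Q$. Its {\em degree} is $e$. Every order lies in a maximal one, because any larger order is contained in its dual under the reduced trace form, and this dual is coherent.

A maximal order is {\em terminal} if its ramification data satisfy a normal crossing condition, for which we refer to [CI] or [CC, \S2]. This condition enters our argument only through part~iv) of the next theorem, which lists the facts about orders that we quote.

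\begin{thm} \label{tfacts}
Let $A$ be a maximal order in $Q$, and let $E \subset Z$ be an irreducible curve with generic point $\xi$.
\begin{enumerate}
\item The sheaf $A$ is reflexive, and hence locally free on $Z$ {\em [AG, theorem~1.5]}.
\item Every one-sided ideal of $A_{\xi}$ is principal {\em [Rei, theorem~18.7]}.
\item After an \'etale extension of $\calo_{Z,\xi}$, the algebra $A_{\xi}$ becomes a full matrix algebra over the ring of $e_E \times e_E$ matrices which are upper triangular modulo the maximal ideal. Here $e_E$ is the ramification index along $E$, and it divides $e$. The ramification data, including the $e_E$, depend only on $Q$ {\em [CHI, \S\S2.1, 2.2]}.
\item If $A$ is terminal, then every maximal order in $Q$ is terminal and Morita equivalent to $A$ {\em [CI, corollary~2.13]}.
\end{enumerate}
\end{thm}

The ring in part~iii) has colength $\frac{1}{2}e^2(1 - 1/e_E)$ in the $e \times e$ matrices. The discriminant of the reduced trace form on $A$ therefore vanishes to order $e^2(1-1/e_E)$ along $E$. The discriminant is a section of $(\det A)^{-2}$, so we obtain the well-known numerical equivalence
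\begin{equation} \label{ec1}
c_1(A) \equiv -\frac{e^2}{2} \sum_E \Bigl(1 - \frac{1}{e_E}\Bigr) E .
\end{equation}
In particular, the numerical class of $c_1(A)$ depends only on $Q$.

A one-dimensional $A$-module is {\em 1-critical} if its quotient by any non-zero submodule has finite length. The next lemma applies whether or not $A$ ramifies on the curve in question.

\begin{lemma} \label{lcritical}
Let $A$ be a maximal order of degree $e$ and $F \subset Z$ a smooth irreducible curve. The rank on $F$ of any coherent $A|_F$-module is divisible by $e$. Consequently, an $A|_F$-module which is a vector bundle of rank $e$ on $F$ is 1-critical.
\end{lemma}
\textbf{Proof.} Let $\xi$ be the generic point of $F$ and $v$ the valuation of $\calo_{Z,\xi}$. The rank of a module $M$ is the length of $M_{\xi}$ over $\calo_{Z,\xi}$. By theorem~\ref{tfacts}ii), each composition factor of the $A_{\xi}$-module $M_{\xi}$ has the form $A_{\xi}/A_{\xi}a$ with $a \neq 0$. Right multiplication by $a$ has determinant $\nr(a)^e$, where $\nr$ is the reduced norm. Hence this factor has length $e\, v(\nr a)$ over $\calo_{Z,\xi}$.

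If $M$ is a vector bundle of rank $e$, then a non-zero submodule has positive rank, hence rank $e$, and so has finite colength.
\vspace{2mm}

From now on, $f: Z \lm C$ is a $\PP^1$-bundle over a smooth projective curve. A {\em ruled order} is a terminal order $A$ in a division algebra $Q$ whose ramification locus is a bisection of $f$ together with finitely many fibres. By theorem~\ref{tfacts}iii),iv), every maximal order in $Q$ is then a ruled order in the Morita equivalence class of $A$.

We next recall the terminology of [CN] in the form used in [CC, \S2]. Modules are left modules unless stated otherwise. A {\em rational curve} is a quotient $M$ of $A$, pure of dimension one, with $h^0(M) = 1$ and $h^1(M) = 0$. It is {\em $K$-non-effective} if $H^0(\omega_A \otimes_A M) = 0$, where $\omega_A := \shom_Z(A,\omega_Z)$. It has {\em self-intersection zero} if
$$ \chi(M,M) := \sum_{i=0}^2 (-1)^i \dim_k \Ext^i_A(M,M) = 0 .$$
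The Hilbert scheme $\Hilb A$ is the closed subscheme of Grothendieck's Quot scheme of the sheaf $A$ which parametrises quotients by left ideals. It is a disjoint union of projective schemes, and its tangent space at $A/I$ is $\Hom_A(I,A/I)$.

Finally, let $M$ be a 1-critical $K$-non-effective rational curve with self-intersection zero. Let $Y$ be the component of $\Hilb A$ through $M$, and $\calm$ the universal quotient on $Y \times Z$. The {\em non-commutative Mori contraction} contracting $M$ consists of the functor
\begin{equation} \label{eFM}
L \mapsto p_{Z*}(\calm \otimes_{Y \times Z} p_Y^*L)
\end{equation}
from quasi-coherent sheaves on $Y$ to quasi-coherent $A$-modules, together with its right adjoint. Here $p_Y,p_Z$ are the projections.

\section{Generic behaviour} \label{sgeneric}

The following is due to Artin--de Jong and Chan--Chan (see [CC, propositions~2.3 and 3.1]). We include their argument for completeness.

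\begin{prop} \label{pgeneric}
Let $A$ be a ruled order of degree $e$. Then $f_*A$ is a coherent sheaf of commutative domains of rank $e$ on $C$, and $R^1f_*A$ has finite length. Moreover, $\chi(A|_F) = e$ for every closed fibre $F$.
\end{prop}
\textbf{Proof.} Let $A_{\eta}$ be the restriction of $A$ to the generic fibre of $f$. The generic stalk of the torsion-free coherent sheaf $f_*A$ is $H := H^0(A_{\eta})$. This is a finite dimensional $k(C)$-subalgebra of $Q$, so it is a division ring, and hence a field by Tsen's theorem. Since $k(Z) = k(C)(z)$, the algebra $H \otimes_{k(C)} k(Z) = H(z)$ is also a field, and therefore embeds in $Q$. A subfield of $Q$ has degree at most $e$ over the centre, so $h^0(A_{\eta}) \leq e$.

On the other hand, the ramification locus has intersection number two with $F$, and $e_E \leq e$ for all $E$. By (\ref{ec1}) and Riemann--Roch on $F \simeq \PP^1$,
$$ \chi(A|_F) = e^2 + c_1(A).F \geq e^2 - e^2\Bigl(1 - \frac{1}{e}\Bigr) = e .$$
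As $A$ is flat over $C$, we also have $\chi(A|_F) = h^0(A_{\eta}) - h^1(A_{\eta})$. It follows that $h^0(A_{\eta}) = \chi(A|_F) = e$ and $h^1(A_{\eta}) = 0$.
\vspace{2mm}

Thus $C' = \sspec_C f_*A$ is an integral projective curve, and the natural map $\pi: C' \lm C$ is finite and flat of degree $e$.

\section{Rationality of fibres} \label{sfibres}

In this section, $A$ is a ruled order of degree $e$ and \emph{we assume that $C'$ is smooth}. Fix a closed point $c \in C$, and put $F = f^{-1}(c)$ and $\bara = A|_F$. For $x \in \pi^{-1}(c)$, let $\mmm_x \subset f_*A$ be the ideal of $x$ and define
$$ M_x := A/A\mmm_x, \qquad N_x := A/\mmm_x A .$$
Then $M_x$ is a left $\bara$-module and $N_x$ is a right $\bara$-module. Note that $A \lm M_x$ is the member of the family $\Psi$ at $x$.

\begin{lemma} \label{lfilt}
\begin{enumerate}
\item The family $\Psi$ is flat over $C'$.
\item The sheaves $M_x$ and $N_x$ are vector bundles on $F$ of rank $e$ and Euler characteristic $1$.
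\item The algebra $\bara$ has a finite filtration by left ideals with factors of the form $M_x$, and one by right ideals with factors of the form $N_x$, where $x \in \pi^{-1}(c)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The surface $Z' := C' \times_C Z = \sspec_Z f^*f_*A$ is a $\PP^1$-bundle over $C'$, so it is smooth. It is also finite of degree $e$ over $Z$. Right multiplication by $f^*f_*A$ makes $A$ a coherent sheaf $\calm$ on $Z'$, with a compatible left action of $A$. Since $A$ is locally free on $Z$, the sheaf $\calm$ has depth two at every closed point. By the Auslander--Buchsbaum formula it is locally free on $Z'$, necessarily of rank $e^2/e = e$. This proves i).

The fibre of $Z' \lm C'$ over $x$ maps isomorphically to $F$, and $M_x$ is the restriction of $\calm$ to that fibre. Hence $M_x$ is a vector bundle of rank $e$, and $\chi(M_x)$ is the same for all closed points $x \in C'$.

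Now $\bara = \calm \otimes_{C'} \calo_{\pi^{-1}(c)}$, and $\calo_{\pi^{-1}(c)}$ has a composition series with $e$ factors of the form $k(x)$. Tensoring with the flat sheaf $\calm$ gives a filtration of $\bara$ by left ideals with $e$ factors of the form $M_x$. Therefore $e\chi(M_x) = \chi(\bara) = e$ by proposition~\ref{pgeneric}. This proves ii) and iii) for $M_x$. For $N_x$, exchange left and right.
\vspace{2mm}

The next result contains theorem~\ref{tintrofibre}.

\begin{thm} \label{tfibre}
We have $H^1(\bara) = 0$ and $H^1(M_x) = H^1(N_x) = 0$ for all $x \in \pi^{-1}(c)$. In particular, $M_x$ is a 1-critical rational curve, and $R^1f_*A = 0$.
\end{thm}
\textbf{Proof.} Consider the Serre dual $N_x^{\vee} := \shom_F(N_x,\omega_F)$. It is a left $\bara$-module, and it is a vector bundle of rank $e$ with $\chi(N_x^{\vee}) = -1$. Serre duality on $F$ gives
$$ H^1(N_x)^* \simeq H^0(N_x^{\vee}) = \Hom_A(\bara, N_x^{\vee}) .$$
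Suppose this is non-zero. By lemma~\ref{lfilt}iii), there is then a non-zero morphism $M_y \lm N_x^{\vee}$ for some $y \in \pi^{-1}(c)$. It is injective, because $M_y$ is 1-critical by lemma~\ref{lcritical} and $N_x^{\vee}$ is torsion-free on $F$. The ranks agree, so the cokernel has finite length. Hence
$$ 1 = \chi(M_y) \leq \chi(N_x^{\vee}) = -1, $$
a contradiction.

Thus $H^1(N_x) = 0$ for all $x \in \pi^{-1}(c)$, and the filtration by right ideals gives $H^1(\bara) = 0$. Since $M_x$ is a quotient of $\bara$ on the curve $F$, we get $H^1(M_x) = 0$ and so $h^0(M_x) = 1$. Finally, $c$ was arbitrary, so $R^1f_*A = 0$ by cohomology and base change.

\section{Minimal second Chern class} \label{sminimal}

We now drop the assumption that $C'$ is smooth. Let $S$ be the integral closure of $f_*A$ in its field of fractions $k(C') \subset Q$. It is a coherent sheaf of algebras on $C$, and $\sspec_C S$ is the normalisation of $C'$.

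\begin{thm} \label{tc2}
For any ruled order $A$ in $Q$, there is a Morita equivalent ruled order $B$ in $Q$ with $f_*B = S$ and
$$ c_2(A) - c_2(B) = \length (S/f_*A) + \length (R^1f_*A) .$$
In particular, if $c_2(A)$ is minimal in the Morita equivalence class of $A$, then $C'$ is smooth.
\end{thm}
\textbf{Proof.} The image $T$ of $f^*S \lm Q$ is a coherent $\calo_Z$-subalgebra of $Q$. Hence $AT \subset Q$ is a coherent subsheaf with generic stalk $Q$, and
$$ \{q \in Q \mid ATq \subseteq AT\} $$
defines an order containing $T$. Let $B$ be any maximal order containing this one. By theorem~\ref{tfacts}iii),iv), $B$ is ruled and Morita equivalent to $A$.

By construction, $f_*B \supseteq S$. Both are coherent sheaves of commutative domains of rank $e$ by proposition~\ref{pgeneric}. So $f_*B$ is integral over $S$ and has the same field of fractions, whence $f_*B = S$. Theorem~\ref{tfibre} therefore applies to $B$ and gives $R^1f_*B = 0$. The Leray spectral sequence now yields
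\begin{align*}
\chi(B) & = \chi(S), \\
\chi(A) & = \chi(f_*A) - \length(R^1f_*A) \\
        & = \chi(S) - \length(S/f_*A) - \length(R^1f_*A).
\end{align*}
The bundles $A$ and $B$ have the same rank, and their first Chern classes are numerically equivalent by (\ref{ec1}). Riemann--Roch on $Z$ thus gives $c_2(A) - c_2(B) = \chi(B) - \chi(A)$, which is the stated formula.

If $c_2(A)$ is minimal, the left hand side of the formula is at most zero. Hence $f_*A = S$, and the curve $C'$ is normal.

\section{The non-commutative Mori contraction} \label{smori}

Part~i) of theorem~\ref{tmain} is given by theorem~\ref{tc2}. We may therefore assume that $C'$ is smooth and use the notation and results of section~\ref{sfibres}. Let $I_x := A\mmm_x$, so that $M_x = A/I_x$.

\begin{prop} \label{pcurves}
The rational curve $M_x$ is $K$-non-effective and has self-intersection zero. The tangent space to $\Hilb A$ at $M_x$ is one-dimensional.
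\end{prop}
\textbf{Proof.} The semi-local ring $(f_*A)_c$ is Dedekind, so it is a principal ideal domain. Hence $\mmm_x$ is generated by a single section $t$ of $f_*A$ over some neighbourhood $U$ of $c = \pi(x)$. On $f^{-1}(U)$ we have $I_x = At \simeq A$, while $I_x = A$ away from $F$. Thus $I_x$ is a locally free $A$-module, and $\shom_A(I_x,M_x) \simeq M_x$ as sheaves. It follows that for all $i$,
$$ \Ext^i_A(I_x,M_x) \simeq H^i(M_x) \simeq \Ext^i_A(A,M_x) .$$
The case $i=0$ shows that the tangent space $\Hom_A(I_x,M_x)$ is one-dimensional. Applying $\Hom_A(-,M_x)$ to $0 \lm I_x \lm A \lm M_x \lm 0$ gives $\chi(M_x,M_x) = 0$.

On $f^{-1}(U)$, left multiplication by $t$ is an injection $A \lm A$ with cokernel $N_x$. Its dual under $\shom_Z(-,\omega_Z)$ is right multiplication by $t$ on $\omega_A$. Hence
$$ \omega_A \otimes_A M_x \simeq \omega_A/\omega_A t \simeq \sext^1_Z(N_x,\omega_Z) \simeq \shom_F(N_x,\omega_F) = N_x^{\vee} ,$$
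and $H^0(N_x^{\vee}) \simeq H^1(N_x)^* = 0$ by theorem~\ref{tfibre}.
\vspace{2mm}

\noindent
\textbf{Rest of proof of theorem~\ref{tmain}.} By lemma~\ref{lfilt}, theorem~\ref{tfibre} and proposition~\ref{pcurves}, $\Psi$ is a flat family whose members have the properties listed in part~ii). Let $h: C' \lm \Hilb A$ be the classifying morphism. The sheaf $f_*I_x$ is a proper ideal of $f_*A$ containing $\mmm_x$, so it equals $\mmm_x$. Thus $I_x$ determines $x$, and $h$ is injective on closed points.

The image $Y$ of $h$ is therefore a closed irreducible curve in $\Hilb A$. At each closed point of $Y$, the local ring of $\Hilb A$ has dimension at least one, and it has embedding dimension one by proposition~\ref{pcurves}. So this local ring is a discrete valuation ring. It follows that $Y$ is a connected component of $\Hilb A$, and that $\Hilb A$ is smooth along $Y$. Now $h: C' \lm Y$ is a bijective morphism of smooth projective curves in characteristic zero, hence an isomorphism. This proves part~ii).

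Under this isomorphism, the universal quotient is the sheaf $\calm$ of lemma~\ref{lfilt}, supported on the closed subscheme $Z' \subset C' \times Z$. Let $L$ be a quasi-coherent sheaf on $C'$, regarded as an $f_*A$-module. Since $Z' = \sspec_Z f^*f_*A$, the functor (\ref{eFM}) sends $L$ to
$$ p_{Z*}(\calm \otimes_{C'} L) = A \otimes_{f^*f_*A} f^*L .$$
It is exact because $\calm$ is flat over $C'$ and $Z'$ is finite over $Z$. For any quasi-coherent $A$-module $G$, we have
$$ \Hom_A(A \otimes_{f^*f_*A} f^*L, G) = \Hom_{f^*f_*A}(f^*L,G) = \Hom_{f_*A}(L,f_*G) .$$
So the right adjoint is $f_*$, which proves part~iii).

\vspace{5mm}
\noindent
\textbf{\large References}

\begin{itemize}
\item[{[AdJ]}] M. Artin, A. J. de Jong, ``Stable orders over surfaces'', manuscript
\item[{[AG]}] M. Auslander, O. Goldman, ``Maximal orders'', {\em Trans. Amer. Math. Soc.} \textbf{97} (1960), p.1--24
\item[{[CC]}] D. Chan, K. Chan, ``Rational curves and ruled orders on surfaces'', arXiv:1106.6086 (numbering refers to this version)
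\item[{[CHI]}] D. Chan, P. Hacking, C. Ingalls, ``Canonical singularities of orders over surfaces'', {\em Proc. London Math. Soc.} \textbf{98} (2009), p.83--115
\item[{[CI]}] D. Chan, C. Ingalls, ``The minimal model program for orders over surfaces'', {\em Invent. Math.} \textbf{161} (2005), p.427--452
\item[{[CN]}] D. Chan, A. Nyman, ``Non-commutative Mori contractions and $\PP^1$-bundles'', arXiv:0904.1717
\item[{[HR]}] N. Hoffmann, F. Reede, ``Torsion-free rank one sheaves over del Pezzo orders'', arXiv:1603.03324
\item[{[Rei]}] I. Reiner, ``Maximal orders'', Academic Press, London (1975)
\end{itemize}

\end{document}
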